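\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Size estimates without fatness]{Propagation of smallness from measurable sets for the complex conductivity equation and size estimates without fatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the anisotropic complex conductivity equation with Lipschitz coefficients. We first prove that $\log|\nabla u|$ is locally in $L^p$ for some $p>0$ in the plane, and for $p=c/\delta$ in every dimension if the admittivity is within a small distance $\delta$ of the complex multiples of real matrices. In both cases one boundary measurement bounds the size of an arbitrary measurable inclusion, with a logarithmic modulus. We then show that these results are essentially optimal. Strong unique continuation fails for smooth admittivities arbitrarily close to the identity, and $p$ cannot exceed $2/\delta$. In dimension three and higher there are smooth admittivities with a nonconstant solution vanishing on a set of positive measure. Such a set is an invisible inclusion.
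\end{abstract}

\maketitle

\section{Introduction}

In electrical impedance tomography one applies a current to the surface of a body and records the voltage. At nonzero frequency, biological tissue is described by a complex and often anisotropic admittivity. A single measurement cannot determine the admittivity, but it may bound the volume of an anomaly. Whether it does depends on how large the set can be on which the unperturbed electric field is small.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. We consider complex symmetric matrices $\gamma=\sigma+i\ep$ satisfying
\begin{equation}\label{ell}
\sigma\ge\lambda I,\qquad|\gamma|\le\lambda^{-1},\qquad\|\nabla\gamma\|_{L^\infty}\le L,
\end{equation}
and the equation
\begin{equation}\label{eq}
\nabla\cdot(\gamma\nabla u)=0.
\end{equation}
The dot product is bilinear throughout. The background $\gamma_0=\sigma_0+i\ep_0$ satisfies \eqref{ell}. Following C\^arstea, Nguyen and Wang \cite{cnw}, a body with an inclusion $D$ has the current--voltage law
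\[
\gamma_1(\nabla u)=(\sigma_1+i\ep_1)\nabla u+\zeta_1\overline{\nabla u},
\]
where $\sigma_1,\ep_1,\zeta_1$ are real symmetric and equal $\sigma_0,\ep_0,0$ outside $D$. Given a nonzero current $h\in L^2(\partial\Omega)$ of mean zero, let $u_0,u_1$ be the solutions of mean zero of the Neumann problems for $\gamma_0,\gamma_1$ with data $h$. The problem is to estimate $|D|$ by the power gap
\[
\delta W=\int_{\partial\Omega}(u_0-u_1)h .
\]

For real conductivities, Alessandrini, Rosset and Seo \cite{ars} bounded $|D|$ by a power of the gap for every measurable $D$. Beretta, Francini and Vessella \cite{bfv} did the same for scalar complex admittivities that are constant or have a real background. Both works use a doubling inequality. General complex backgrounds were treated in \cite{cnw}, and piecewise Lipschitz ones with small imaginary part by Francini, Vessella and Wang \cite{fvw}. These two papers obtain a linear bound under the \emph{fatness condition}: half of the volume of $D$ must lie at a fixed distance from $\partial D$. In \cite{cnw} this restriction is traced to the lack of a doubling inequality, and strong unique continuation for \eqref{eq} is left open. That property holds for suitable Gevrey coefficients \cite{cgt}, while Alinhac \cite{al} showed that it can fail when a smooth potential is added.

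Our first result replaces the small ball in the three-ball inequality of \cite{cnw} by a measurable set. We call $\gamma$ \emph{$\delta$-real} if for every $x$ there are $c\in\C$ with $|c|=1$ and a real positive definite $S$ such that $|cS\gamma(x)S-I|\le\delta$. This holds if $-\delta\sigma\le\ep\le\delta\sigma$. It holds for every $\delta$ if $\gamma$ is isotropic.

\begin{thm}\label{T1}
There are $\delta_0,c_0>0$, depending only on $n$, with the following property. Let $\gamma$ satisfy \eqref{ell} in $B_2$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\gamma$ is $\delta$-real with $0<\delta\le\delta_0$, and $p=c_0/\delta$;
\item[(ii)] $n=2$, and $p=p(\lambda,L)>0$ is sufficiently small.
\end{enumerate}
Let $u$ be a nonconstant solution of \eqref{eq} in $B_2$ with bounded gradient. Put $M_r=\sup_{B_r}|\nabla u|$ and $N=1+\log(M_2/M_1)$. Then
\begin{equation}\label{Lp}
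\Big(\int_{B_1}\Big(\log\frac{M_2}{|\nabla u|}\Big)^p\Big)^{1/p}\le CN,\qquad C=C(n,\lambda,L,p).
\end{equation}
Consequently, for every measurable $E\subset B_1$ of positive measure,
\begin{equation}\label{remez}
M_1\le e\,\big(\sup_E|\nabla u|\big)^{\theta}M_2^{1-\theta},\qquad\theta=|E|^{1/p}/C .
\end{equation}
\end{thm}

For real coefficients, propagation of smallness from measurable sets is due to Logunov and Malinnikova \cite{lm}, who obtain $\theta^{-1}$ of order $\log(1/|E|)$. Our second result shows that this rate is lost for complex coefficients. It also shows that an assumption like (i) is needed when $n\ge3$.

\begin{thm}\label{T2}
{\rm(a)} Let $n\ge2$ and $0<\delta\le1$. There are a symmetric $\gamma\in C^\infty(\overline{B_1})$ with $|\gamma-I|\le\delta$ and $\Re\gamma\ge I/2$, and a nonconstant solution $u\in C^\infty(\overline{B_1})$ of \eqref{eq}, such that
\[
|u|+|\nabla u|\le C\exp(-c|x'|^{-\delta}),\qquad x'=(x_1,x_2).
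\]

{\rm(b)} Let $n\ge3$. There is a constant symmetric matrix $\gamma_*$ with $\Re\gamma_*>0$ and the following property. For every $\eta>0$ there are a symmetric $\gamma\in C^\infty(\overline{B_1})$ with $|\gamma-\gamma_*|\le\eta$, and a nonconstant solution $u\in C^\infty(\overline{B_1})$ of \eqref{eq}, such that $u$ and all its derivatives vanish on a compact set $Z$ with $|B_1\setminus Z|<\eta$.
\end{thm}

Part (a) gives a negative answer to the questions of \cite{cnw} on strong unique continuation and doubling. It also shows that, for small $\delta$, the best exponent in \eqref{Lp} lies between $c_0/\delta$ and $2/\delta$.

We then turn to the inverse problem. In both cases of Theorem~\ref{T1} we remove the fatness condition and prove
\[
|D|\le K\big|\log|\Re\delta W|\big|^{-p}
\]
for small gaps and normalized currents (Theorem~\ref{size}). The logarithm and the order of $p$ are optimal. For general backgrounds in dimension $n\ge3$, no upper bound valid for all measurable inclusions exists (Corollary~\ref{sharp}). We do not determine the exact exponent, nor the value of $\delta$ at which the positive result ends. In particular, our $\gamma_*$ has an indefinite imaginary part, and we leave open whether an example with $\Im\gamma\ge0$ exists.

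Case (i) of Theorem~\ref{T1} combines a Carleman weight of the type used in \cite{cgt} with a version of Logunov's counting of cubes \cite{lo,lm}. Case (ii) combines the classical similarity principle with the Krylov--Safonov inequality. The gluing along sectors in Theorem~\ref{T2}(a) is in the spirit of \cite{al}. The plan of Theorem~\ref{T2}(b) is to corrugate an amplitude profile, realize it by a random sum of Gaussian beams, and absorb the error into the coefficients. We borrow this plan from the counterexamples to Yau's nodal upper bound \cite{oai}. The new ingredient is a profile that is infinite on a set of positive measure.

Section~2 contains the Carleman estimate and the proof of Theorem~\ref{T1}. Section~3 treats the size estimate, and Section~4 proves Theorem~\ref{T2}.

\section{Carleman estimate and consequences}

Solutions of \eqref{eq} lie in $W^{2,q}_{loc}$ for all $q<\infty$, with the usual interior estimates. We write $f=|\nabla u|$ and $M(x,r)=\sup_{B_r(x)}f$.

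By \cite[Theorem 1]{cnw}, concentric balls with $r_0<r_1<\lambda r_2/2$ and $r_2$ small satisfy
\[
\|u\|_{L^2(B_{r_1})}\le C\|u\|_{L^2(B_{r_0})}^\theta\|u\|_{L^2(B_{r_2})}^{1-\theta},
\]
where $C$ and $\theta\in(0,1)$ depend on $n,\lambda,L$ and the radii. Subtracting a constant and using the Poincar\'e and Caccioppoli inequalities gives the corresponding inequality for $\nabla u$. For $u$ as in Theorem~\ref{T1}, the usual chain of balls then yields
\begin{equation}\label{chain}
M(x,r)\ge e^{-C_rN}M_2,\qquad x\in B_{3/2},\quad 0<r<1/4 .
\end{equation}
In particular, the gradient of a nonconstant solution cannot vanish on a ball.

We need a Carleman weight whose exponent is proportional to $\delta$.

\begin{prop}\label{car}
There is $C_0=C_0(n)$ with the following property. Let $s=C_0\delta\le1$ and $\varphi=|x|^{-s/2}$. There are $\eta,\tau_0,C>0$, depending on $n$ and $\delta$, such that if
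\begin{equation}\label{near}
|\gamma-I|\le2\delta,\qquad|\nabla\gamma|\le\eta
\end{equation}
in $B_2$, then for $\tau\ge\tau_0$ and $w\in H^2$ compactly supported in $\{1/4<|x|<2\}$,
\begin{equation}\label{carl}
\sum_{|\alpha|\le2}\tau^{3-2|\alpha|}\|e^{\tau\varphi}\partial^\alpha w\|_{L^2}^2\le C\|e^{\tau\varphi}\nabla\cdot(\gamma\nabla w)\|_{L^2}^2 .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\gamma$ is constant. Put $a=s/2$, $Z=\nabla-\tau\nabla\varphi$ and $T=\sum\gamma_{jk}Z_jZ_k$. Then $[Z_j^*,Z_k]=2\tau\partial_{jk}\varphi$. With $E=\tau^2\|w\|^2+\tau\|w\|\|\nabla w\|$ we get
\[
\|Tw\|^2\ge\langle[T^*,T]w,w\rangle=8\tau\int D^2\varphi\,(\gamma Zw)\cdot\overline{\gamma Zw}+O(E).
\]
Here $D^2\varphi=\psi((a+2)\nu\otimes\nu-I)$, where $\nu=x/|x|$ and $\psi=a|x|^{-a-2}$. Let $X=\int\psi|\nabla w|^2$ and $Y=\tau^2\int\psi|\nabla\varphi|^2|w|^2$. Integration by parts gives
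\[
\int\psi|Zw|^2=X+Y+O(E/\tau),\qquad\int\psi|\nu\cdot Zw|^2\ge Y-O(E/\tau).
\]
Therefore
\[
\|Tw\|^2\ge8\tau\big((a+1)Y-X-C_n\delta(X+Y)\big)-O(E).
\]
Computing $\Re\langle Tw,\psi w\rangle$ in the same way gives
\[
X-Y\le C_n\delta(X+Y)+O(\|Tw\|\|w\|+E/\tau).
\]
Now $(a+1)Y-X=\frac a2(X+Y)-(1+\frac a2)(X-Y)$. For $C_0$ large we obtain
\[
2a\tau(X+Y)\le\|Tw\|^2+O(\tau\|Tw\|\|w\|+E).
\]
For large $\tau$ this gives $\tau^3\|w\|^2+\tau\|\nabla w\|^2\le C\|Tw\|^2$. Ellipticity gives $\|D^2w\|\le C(\|Tw\|+\tau\|\nabla w\|+\tau^2\|w\|)$. This proves \eqref{carl}, uniformly over constant $\gamma$.

For variable $\gamma$, take a partition of unity at scale $R\tau^{-1/2}$ and freeze $\gamma$ on each piece. The commutators with the partition contribute at most $CR^{-2}$ times the left side of \eqref{carl}. Freezing contributes at most $C\eta^2R^2$ times it, and the first order term at most $C/\tau$ times it. Choose $R$ large, then $\eta$ small, then $\tau_0$ large.
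\end{proof}

The next lemma is our substitute for the doubling inequality.

\begin{lem}\label{doub}
Assume \eqref{near} in $B_1$, and let $u$ be a nonconstant solution. There is $C_1=C_1(n,\delta)\ge1$ such that
\[
\mathcal D(x,r)=\log\frac{M(x,2r)}{M(x,r)}+C_1
\]
satisfies $\mathcal D(x,r/2)\le2^s\mathcal D(x,r)$ whenever $\overline{B_{2r}(x)}\subset B_1$.
\end{lem}

\begin{proof}
Rescale to $x=0$, $r=1$. Let $\chi$ be a cutoff supported in $\{\frac12-2\kappa<|x|<2\}$ and equal to one on $\{\frac12-\kappa\le|x|\le2-\kappa\}$. Apply \eqref{carl} to $\chi(u-u(0))$, and use $M(0,1)\le C\|\nabla u\|_{L^2(B_{1+\kappa})}$. For $\tau\ge\tau_0$ we find
\[
M(0,1)\le C\big(e^{\tau a_1}M(0,1/2)+e^{-\tau a_2}M(0,2)\big),
\]
where $a_1=\varphi(\frac12-2\kappa)-\varphi(1+\kappa)$ and $a_2=\varphi(1+\kappa)-\varphi(2-\kappa)$. As $\kappa\to0$, $a_1/a_2\to2^{s/2}$. Fix $\kappa$ with $a_1/a_2\le2^s$, and take
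\[
\tau=\tau_0+a_2^{-1}\log\big(2CM(0,2)/M(0,1)\big).
\]
The last term is then absorbed, and
\[
\log\frac{M(0,1)}{M(0,1/2)}\le2^s\log\frac{M(0,2)}{M(0,1)}+C'.
\]
Take $C_1\ge C'/(2^s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Inequality \eqref{remez} follows by restricting the integral in \eqref{Lp} to $E$. We prove \eqref{Lp}.

\emph{Case (i).} For $\delta\le1/2$, the eigenvalues of the matrices $S$ are bounded above and below in terms of $\lambda$. Near $x_0\in\overline{B_1}$, change variables by $y=S(x-x_0)/r_0$ with $r_0$ small, and multiply the equation by $c$. We may then assume \eqref{near} in $B_1$. Let $Q_0$ be the cube centered at $0$ with diameter $1/3$. For a closed dyadic subcube $Q$ put
\[
N(Q)=\sup_{x\in Q}\mathcal D(x,\operatorname{diam}Q).
\]
By \eqref{chain} and a finite covering, it suffices to prove
\begin{equation}\label{loc}
\big\|\log(\sup\nolimits_{Q_0}f/f)\big\|_{L^p(Q_0)}\le CN(Q_0).
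\end{equation}
By Lemma~\ref{doub}, a dyadic subcube $q\subset Q$ with side ratio $\rho$ satisfies
\begin{equation}\label{mono}
N(q)\le\rho^{-s}N(Q),\qquad\log(\sup\nolimits_Qf/\sup\nolimits_qf)\le C(n,\rho)N(Q).
\end{equation}

Let $Q$ have center $x_Q$ and side $\ell$. The same lemma gives $\sup_Qf\le e^{C_nN(Q)}M(x_Q,\ell/8)$. Let $y$ maximize $\log f(z)-\Lambda N(Q)|z-x_Q|/\ell$ over $Q$, where $\Lambda=9C_n$. Comparison with the points of $B_{\ell/8}(x_Q)$ shows that $|y-x_Q|<\ell/4$. By maximality,
\begin{equation}\label{slow}
f(z)\le f(y)\exp\big(\Lambda N(Q)|z-y|/\ell\big),\qquad z\in Q.
\end{equation}
So for small $\rho$, a subcube $q\ni y$ of ratio $\rho$ has $N(q)\le C_n'\rho N(Q)+C_1$. Fix a small dyadic $\rho=\rho(n)$ with $C_n'\rho\le1/4$, and put $N_0=4C_1$. Starting from $Q_0$, we subdivide as follows.

If $N(Q)\ge N_0$, divide $Q$ with ratio $\rho$. One child has $N(q)\le N(Q)/2$. Choose $c_1=c_1(n)>0$ with
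\[
\vartheta:=(1-\rho^n)\rho^{-c_1}+\rho^n/2<1 .
\]
Let $p=c_1/s$, and choose $\delta_0$ so that $s\le1$ and $p\ge1$. By \eqref{mono}, the mean of $N(q)^p$ over the children is at most $\vartheta N(Q)^p$.

If $N(Q)<N_0$, then \eqref{slow} and the interior H\"older estimate for $\nabla u$ give a dyadic $\rho_1=\rho_1(n,\delta)$ such that $f\ge f(y)/2\ge c\sup_Qf$ on a subcube $q\ni y$ of ratio $\rho_1$. Divide $Q$ with ratio $\rho_1$ and stop that child. The other children have $N(q)\le N_0/\rho_1$.

Put $V(Q)=N(Q)^p+B$, with $B$ so large that $(1-\rho_1^n)((N_0/\rho_1)^p+B)<B$. In both cases the children that are not stopped satisfy
\[
\sum|q|V(q)\le\vartheta'|Q|V(Q)
\]
with a fixed $\vartheta'<1$. Let $N_j(x)$ be the value of $N$ on the unstopped cube of generation $j$ containing $x$, and $0$ if there is none. Then $\|N_j\|_{L^p}\le C(\vartheta')^{j/p}N(Q_0)$, and almost every point lies in a stopped cube. By \eqref{mono},
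\[
\log(\sup\nolimits_{Q_0}f/f)\le C\sum_jN_j\quad\text{a.e.}
\]
Minkowski's inequality gives \eqref{loc}, with $c_0=c_1/C_0$.

\emph{Case (ii).} The roots $\mu_\pm$ of $\gamma_{22}\mu^2+2\gamma_{12}\mu+\gamma_{11}$ are not real, by ellipticity. Deforming $\gamma$ to $I$ shows that they lie in opposite half planes. Thus $\pm\Im\mu_\pm\ge c$, and $\mu_\pm$ are Lipschitz. Put $L_\pm=\partial_2-\mu_\pm\partial_1$ and $f_\pm=L_\mp u$. Then $|f_+|+|f_-|$ is comparable to $f$, and \eqref{eq} gives $|L_\pm f_\pm|\le Cf$.

Let $a_\pm=L_\pm f_\pm/f_\pm$ where $|f_\pm|>|f_\mp|/4$, and $a_\pm=0$ elsewhere. These functions are bounded. On a disc $B_{2r}(x_0)$ with $r=r(\lambda,L)$ small, solve $L_\pm\omega_\pm=a_\pm$ with $\omega_\pm\in W^{1,4}$ and $|\omega_\pm|\le1/2$. This is done with the Cauchy transform of the frozen operator and a Neumann series in $L^4$. Put
\[
F_\pm=e^{-\omega_\pm}f_\pm,\qquad v=-\log\max(|F_+|,|F_-|)=-\log f+O(1).
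\]

Suppose that $v(x)=-\log|F_+(x)|<\infty$; the other sign is treated in the same way. Then $|f_+|>|f_-|/4$ near $x$, so $L_+\log F_+=0$ there. Eliminating the imaginary part shows that $\log|F_+|$ solves the real divergence form equation with the Lipschitz matrix
\[
\frac1{\Im\mu_+}\begin{pmatrix}|\mu_+|^2&-\Re\mu_+\\-\Re\mu_+&1\end{pmatrix}.
\]
Hence $v$ is touched from above at $x$ by a $W^{2,q}$ solution, $q>2$, of a uniformly elliptic nondivergence equation with bounded drift. By Bony's maximum principle, for every $t>0$ the continuous function $w=\min(v-\inf_{B_{2r}}v,\,t)$ is a viscosity supersolution of $\mathcal M^-(D^2w)-C|\nabla w|\le0$. Here $\mathcal M^-$ is Pucci's minimal operator.

The weak Harnack inequality \cite{tr,ks} states that nonnegative supersolutions satisfy $\|w\|_{L^p(B_r)}\le Cr^{2/p}\inf_{B_r}w$. The constants $p,C>0$ depend only on the ellipticity and the drift bound. Let $t\to\infty$, use \eqref{chain}, and cover $B_1$ by such discs.
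\end{proof}

\section{Size estimate}

We assume that $\sigma_1\pm\zeta_1\ge\lambda I$ and $|\sigma_1|,|\ep_1|,|\zeta_1|\le\lambda^{-1}$. The perturbed problem is then coercive over $\R$. With $\zeta_0=0$, the matrices of Cherkaev and Gibiansky \cite{cg} are
\[
\mathcal B_j=\begin{pmatrix}(\sigma_j+\zeta_j)^{-1}&(\sigma_j+\zeta_j)^{-1}\ep_j\\ \ep_j(\sigma_j+\zeta_j)^{-1}&\sigma_j-\zeta_j+\ep_j(\sigma_j+\zeta_j)^{-1}\ep_j\end{pmatrix}.
\]
They are symmetric, bounded and uniformly positive. Our jump condition is that, for some $\beta>0$,
\begin{equation}\label{jump}
\mathcal B_1-\mathcal B_0\ge\beta I\ \text{ a.e.\ in }D,\quad\text{or}\quad\mathcal B_0-\mathcal B_1\ge\beta I\ \text{ a.e.\ in }D.
\end{equation}
The jump conditions of \cite{cnw} are used there to obtain the first alternative. Put
\[
\mathcal W=\frac{|\Re\delta W|}{\|h\|_{H^{-1/2}(\partial\Omega)}^2},\qquad\mathcal F=\frac{\|h\|_{L^2(\partial\Omega)}}{\|h\|_{H^{-1/2}(\partial\Omega)}}.
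\]

\begin{thm}\label{size}
Let $\gamma_0$ and $p$ satisfy {\rm(i)} or {\rm(ii)} of Theorem~\ref{T1} in $\Omega$. Let $D\subset\Omega$ be any measurable set with $\dist(D,\partial\Omega)\ge\ell_0>0$, and assume \eqref{jump}. Then
\begin{equation}\label{sizeest}
K_1\mathcal W\le|D|\le K_2\big(\log(2+1/\mathcal W)\big)^{-p}.
\end{equation}
Here $K_1$ depends on $\Omega,\lambda,L,\ell_0$, and $K_2$ depends in addition on $\beta$, $p$ and an upper bound for $\mathcal F$.
\end{thm}

The energy inequality we need is that of \cite{cnw,fvw}. We include its short proof.

\begin{prop}\label{energy}
Under \eqref{jump},
\[
c(\lambda,\beta)\int_D|\nabla u_0|^2\le|\Re\delta W|\le C(\lambda)\int_D|\nabla u_0|^2 .
\]
\end{prop}

\begin{proof}
Let $J_j$ be the current of $u_j$, and $X_j=(\Re J_j,\Im\nabla u_j)$. Then $\mathcal B_jX_j=(\Re\nabla u_j,\Im J_j)$, and $|X_0|$ is comparable to $|\nabla u_0|$. Integration by parts gives
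\[
\int_\Omega\mathcal B_jX_j\cdot X_k=\int_{\partial\Omega}(\Re u_j\Re h+\Im u_k\Im h).
\]
Put $Y=X_1-X_0$ and $\mathcal E=\mathcal B_1-\mathcal B_0$. It follows that $-\Re\delta W=\int_D\mathcal EX_0\cdot X_1$, and that
\[
\int_\Omega\mathcal B_1Y\cdot Y=-\int_D\mathcal EX_0\cdot Y,\qquad\int_\Omega\mathcal B_0Y\cdot Y=-\int_D\mathcal EX_1\cdot Y .
\]
Thus $\|Y\|_{L^2(\Omega)}\le C\|X_0\|_{L^2(D)}$, which gives the upper bound. Moreover,
\[
-\Re\delta W=\int_D\mathcal EX_1\cdot X_1+\int_\Omega\mathcal B_0Y\cdot Y=\int_D\mathcal EX_0\cdot X_0-\int_\Omega\mathcal B_1Y\cdot Y .
\]
The first expression gives the lower bound when $\mathcal E\ge\beta I$, and the second when $\mathcal E\le-\beta I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
Normalize $\|h\|_{H^{-1/2}}=1$. Let $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)\ge\ell_0\}$ and $r=\ell_0/4$. Interior estimates give $|\nabla u_0|\le C$ within distance $2r$ of $\Omega'$. With Proposition~\ref{energy}, this proves the first inequality.

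Next, $\sup_{B_r(x)}|\nabla u_0|\ge c>0$ for $x\in\Omega'$. This is the propagation of smallness in \cite{cnw}, and it also follows by compactness. Indeed, the pairs $(\gamma_0,h)$ satisfying \eqref{ell}, our normalization and the bound on $\mathcal F$ form a compact subset of $C(\overline\Omega)\times H^{-1/2}(\partial\Omega)$. The solution $u_0\in H^1$ depends continuously on the pair, and its gradient cannot vanish on a ball.

Apply Theorem~\ref{T1}, rescaled, on finitely many balls $B_{2r}(x)$. By Chebyshev's inequality, $|\Omega'\cap\{|\nabla u_0|<e^{-t}\}|\le Ct^{-p}$ for $t>0$. Hence
\[
|D|\le Ct^{-p}+e^{2t}\int_D|\nabla u_0|^2\le Ct^{-p}+Ce^{2t}\mathcal W .
\]
Since $\mathcal W\le C$, the choice $t=\frac14\log(2+1/\mathcal W)$ gives the result. If $\mathcal W=0$, let $t\to\infty$.
\end{proof}

\begin{cor}\label{sharp}
Let $\Omega=B_1$.

{\rm(a)} For $0<\delta\le1$ there are a smooth $\delta$-real background and a current $h$ for which the upper bound in \eqref{sizeest} fails for every $p>2/\delta$. In particular, no H\"older estimate holds.

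{\rm(b)} If $n\ge3$, there are a smooth background satisfying \eqref{ell}, a smooth current $h\ne0$, and a compact inclusion satisfying \eqref{jump}, such that $|D|>0$ and $u_1=u_0$ in $\Omega$.
\end{cor}

\begin{proof}
Take $\gamma_0=\gamma$ and $u$ from Theorem~\ref{T2}, and $h=\gamma\nabla u\cdot\nu$. In $D$ put $\sigma_1=\sigma_0$, $\ep_1=\ep_0$ and $\zeta_1=-\sigma_0/2$. This satisfies \eqref{jump}. For (a), take $D=B_{1/2}\cap\{|x'|<r\}$ and let $r\to0$. Then $|D|\ge cr^2$, while $\mathcal W\le C\exp(-cr^{-\delta})$ by Proposition~\ref{energy}. For (b), take $D=Z\cap\overline{B_{1/2}}$. Since $\nabla u_0=0$ on $D$, the function $u_0$ also solves the perturbed problem.
\end{proof}

\section{Counterexamples}

By adding dummy variables, it suffices to prove Theorem~\ref{T2}(a) for $n=2$ and Theorem~\ref{T2}(b) for $n=3$. In both cases we start from a constant matrix $\gamma_*$ and the operator $P=\nabla\cdot\gamma_*\nabla$. We construct $u$ and a very small field $F$ with $Pu=\nabla\cdot F$. Writing $q=\nabla u$, the symmetric matrix
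\begin{equation}\label{corr}
\mathcal K=-\frac{F\otimes\bar q+\bar q\otimes F}{|q|^2}+\frac{(F\cdot q)\,\bar q\otimes\bar q}{|q|^4}
\end{equation}
satisfies $\mathcal Kq=-F$. So $u$ solves \eqref{eq} with $\gamma=\gamma_*+\mathcal K$.

\subsection{Proof of Theorem~\ref{T2}(a)}
Since $\arctan\delta\ge\pi\delta/4$, there is $\delta'\in(0,\delta)$ such that $\alpha=\frac\pi4-\frac12\arctan\delta'$ satisfies $(\delta+2)\alpha<\pi/2$. Let $a=\tan\alpha$ and $P=\Delta+2i\delta'\partial_1\partial_2$. Since $1-a^2=2a\delta'$, the operator $P$ annihilates holomorphic functions of $z=x_1+iax_2$ and of $\tilde z=x_2+iax_1$. Consider the four solutions
\[
\exp(-(\pm z)^{-\delta}),\qquad\exp(-(\pm\tilde z)^{-\delta}),
\]
with principal branches, on sectors around the four half axes.

In polar coordinates the first has modulus $\exp(-r^{-\delta}g(\theta))$, where $g(\theta)=\Re(\cos\theta+ia\sin\theta)^{-\delta}$. The function $g$ is even and positive on $[-\pi/4,\pi/4]$, and
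\[
g'(\pi/4)=\delta\big((1+a^2)/2\big)^{-\delta/2}\cos((\delta+2)\alpha)>0 .
\]
The neighboring solution has modulus $\exp(-r^{-\delta}g(\pi/2-\theta))$. For small $\kappa>0$, it exceeds the first by a factor at least $\exp(cr^{-\delta})$ when $\pi/4+\kappa\le\theta\le\pi/4+2\kappa$. The same holds by symmetry at the other edges.

Cut off each solution in the angular variable across these thin sectors, and let $U$ be the sum. Put $u=\partial_1U$ and $F=(PU,0)$. The field $F$ is supported in the thin sectors. There, for small $r$, one uncut solution $U_j$ dominates, and $|\nabla u|\ge|\partial_1^2U|\ge c|U_j|$. Define $\mathcal K$ by \eqref{corr} near $\supp F\setminus\{0\}$, and by zero elsewhere. All derivatives of $u$ and $\mathcal K$ are $O(\exp(-cr^{-\delta}))$, so both are smooth at the origin. Restrict to a disc on which $|\mathcal K|\le\min(\delta-\delta',1/2)$, and rescale. \qed

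\subsection{Characteristic vectors}
From now on $n=3$ and
\[
\gamma_*=\eps I+iG,\qquad G=\operatorname{diag}(1,1,-1),
\]
where $\eps$ is a small power of $1/2$. For $g\in\R^3\setminus\{0\}$ and a real symmetric matrix $H$, put
\begin{gather*}
W(g)=\{\gamma_*\xi/|\gamma_*\xi|:\ \xi\in\C^3,\ \gamma_*\xi\cdot\xi=0,\ \Re\xi=g\},\\
m(g,H)=\sup_{w\in W(g)}(-Hw\cdot\bar w).
\end{gather*}
The inequality $m(\nabla v,D^2v)>0$ says that the weight $v$ strictly violates H\"ormander's pseudoconvexity condition. We will use it to build solutions of size about $e^{-v}$. A \emph{ray} is a real unit vector $e$ with $Ge\cdot e=0$.

\begin{lem}\label{char}
{\rm(a)} If $w\in W(g)$ corresponds to $\xi$, then $\xi\cdot w=0$, $|\bar\xi\cdot w|\ge\eps|\xi|/2$ and $|g|\ge\eps|\xi|/4$. In particular, $W(g)$ is compact and $\Re w,\Im w$ are independent.

{\rm(b)} If $w\in W(g)$ and $|g'-g|\le c\eps^2|g|$, there is $w'\in W(g')$ with $|w'-w|\le C\eps^{-1}|g'-g|/|g|$.

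{\rm(c)} If $e$ is a ray, $|g\cdot e|\ge|g|/\Lambda$ and $\eps\le\eps(\Lambda)$, then
\[
m(g,H)\ge-He\cdot e-C_\Lambda\eps|H|.
\]
\end{lem}

\begin{proof}
(a) Use $\Re(\gamma_*\xi\cdot\bar\xi)=\eps|\xi|^2$ and $2g\cdot w=\bar\xi\cdot w$.

(b) Let $|\xi|=1$. By (a), the map $y\mapsto y\cdot w$ from $\R^3$ to $\C$ has a right inverse of norm at most $4/\eps$, with values of the form $\Re(c\xi)$. Put $d=g'-g+iy$. We must solve $2|\gamma_*\xi|\,w\cdot d+\gamma_*d\cdot d=0$. The contraction principle gives a real solution $y$ with $|y|\le C|g'-g|/\eps$.

(c) Let $|g|=1$ and $\xi=g+iy/\eps$. The equation $\gamma_*\xi\cdot\xi=0$ becomes
\[
|y|^2+2Gg\cdot y=\eps^2,\qquad Gy\cdot y=\eps^2(Gg\cdot g+2g\cdot y).
\]
For $\eps=0$ it has the solution $y_0=-2(g\cdot e)Ge$. The gradients $2(y_0+Gg)$ and $2Gy_0$ are independent: the second is nonzero and orthogonal to $y_0$, while the first is not orthogonal to $y_0$. The implicit function theorem and compactness give a solution $y=y_0+O(\eps)$. Then $\eps\gamma_*\xi=2(g\cdot e)e+O(\eps)$, so $w=\pm e+O(\eps)$.
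\end{proof}

Fix seven distinct rays with third coordinate $1/\sqrt2$. Any three of them are independent. So there is $c_1\in(0,1)$ such that every unit vector $k$ satisfies $|k\cdot e|\ge c_1$ for at least five of them. Any two unit vectors therefore have three such rays in common.

\subsection{The amplitude profile}
A \emph{cell} for a real function $v$ is a closed dyadic cube $Q$ of side $r$, with numbers $A>0$ and $\varrho\ge1/\eps$, such that $v$ is smooth on $Q$ and satisfies there
\begin{equation}\label{cell}
\begin{gathered}
v\ge Ar^2,\qquad|\nabla v|\ge Ar,\qquad|D^2v|\le A,\qquad|D^3v|\le A/r,\\
m(\nabla v,D^2v)\ge A/\varrho .
\end{gathered}
\end{equation}
We always take $\varrho$ to be a power of $2$. Each cell is labeled a \emph{crest} or a \emph{valley}. A crest must have $\varrho=1/\eps$ and, for some unit vector $k$,
\begin{equation}\label{crest}
|D^2v+\tfrac12Ak\otimes k|\le c_1^2A/4\quad\text{on }Q.
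\end{equation}
For small $\eps$, \eqref{crest} implies the last inequality in \eqref{cell}. To see this, apply Lemma~\ref{char}(c) with a ray common to $k$ and $\nabla v/|\nabla v|$.

Let $\omega=10^{-4}$. For a small $s>0$ put
\[
\Psi(Q)=r^{-s}A^{-\omega s}\ \text{ for a crest},\qquad\Psi(Q)=\varrho^{1/8}r^{-s}A^{-\omega s}\ \text{ for a valley}.
\]
We state the inductive step after replacing $v(x)$ by $v(x_Q+rx)/(Ar^2)$, where $x_Q$ is a vertex of $Q$.

\begin{lem}\label{step}
There are $s\in(0,1/100]$ and $\eps>0$ with the following property. For every cell $Q$ with $r=A=1$ there are a function $b\ge0$ and cells $Q'$ for $v+b$, called the children of $Q$, such that:

{\rm(a)} $b$ is $\varrho$-Lipschitz and $\dist(\supp b,\partial Q)\ge\varrho^{-6}$.

{\rm(b)} For each $x\in Q$ there is a smooth $\tilde v\ge v+b$ on $Q\cap B_{1/\varrho}(x)$, with equality at $x$, such that $|D^2\tilde v|\le\varrho^3$ and $|D^3\tilde v|\le\varrho^{13}$. At $x$ it satisfies $|\nabla\tilde v|\ge1/\varrho$ and $m(\nabla\tilde v,D^2\tilde v)\ge1/(2\varrho)$.

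{\rm(c)} The children have disjoint interiors and cover almost all of $Q$. They satisfy $\dist(Q',\partial Q)\ge r'$, $1\le A'\le\varrho^3$, and
\begin{equation}\label{super}
\sum|Q'|\Psi(Q')\le|Q|\Psi(Q).
\end{equation}
\end{lem}

\begin{proof}
We choose $s$ first, then a large number $K\ge4/c_1^2$, and $\eps$ last. Constants without subscript $K$ are absolute.

\emph{Crests.} Let $g$ be the gradient of $v$ at the center. Choose three rays common to $k$ and $g/|g|$. On the concentric cube $Q^*$ of side $c_1/2$, each of them satisfies
\[
|\nabla v\cdot e|\ge c_1|g|/2,\qquad D^2v\,e\cdot e\le-c_1^2/4,
\]
and $|\nabla v|\le2|g|$. Let $\Pi$ be a parallelepiped of fixed size in the middle quarter of $Q^*$, with edges parallel to these rays. Let $\ell_1,\dots,\ell_6$ be the signed distances to the planes of its faces, positive inside.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\theta=\sqrt\eps$ and
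\[
b_i=\frac K2\int_0^{\ell_i}(2-t)\chi(t/\theta)\,dt .
\]
Let $b=\min_ib_i$ on $Q^*$, and $b=0$ elsewhere. Then $b$ is supported in $\Pi$, and on $Q^*$
\[
|\nabla b_i|\le K,\qquad|D^2b_i|\le CK/\theta,\qquad|D^3b_i|\le CK/\theta^2 .
\]
Each $b_i$ is constant along one of the three rays $e$. For that ray,
\[
|\nabla(v+b_i)\cdot e|\ge c_1|g|/2,\qquad|\nabla(v+b_i)|\le3K|g|.
\]
Lemma~\ref{char}(c) gives
\[
m(\nabla(v+b_i),D^2(v+b_i))\ge c_1^2/4-C_K\eps/\theta\ge c_1^2/8\quad\text{on }Q^*.
\]
This proves (a) and (b). In the middle half of $Q^*$ we take $\tilde v=v+b_i$ with $b_i(x)=b(x)$, and elsewhere $\tilde v=v$.

Consider the planes of the faces of $Q$, together with the planes $\ell_i=0$, $\ell_i=2\theta$ and $\ell_i=\ell_j$. Take the maximal dyadic cubes whose side $r'$ is at most $c_1/16$ times their distance from these planes. Those with $r'\le t$ have total volume at most $Ct$. Hence $\sum|Q'|(r')^{-s}\le1+Cs$. The cubes are of three kinds.

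First, the cubes outside $\Pi$ are crests with $A'=1$.

Second, the cubes in $\Pi$ with $\min\ell_i>2\theta$ are crests with $A'=K$. Indeed, on such a cube $b=b_i$ for one $i$, and $D^2b=-\frac K2\nabla\ell_i\otimes\nabla\ell_i$. Also $b\ge K\ell_i/4\ge K(r')^2$, and
\[
|\nabla(v+b)|\ge\max(c_1|g|/2,\ K/2-2|g|)\ge c_1K/16\ge Kr'.
\]
These cubes have total volume at least an absolute constant $c_2>0$.

Third, the remaining cubes have total volume at most $C\theta$. Subdivide them until $r'\le\eps^2$. By the bounds above, they become valleys with $A'=1/\eps$ and $\varrho'=\eps^{-2}$.

The left side of \eqref{super} is thus at most
\[
1+Cs-(1-K^{-\omega s})c_2+C\eps^{-1/4}\big(\theta\eps^{-2s}+\eps^{2-2s}\big).
\]
Choose $s$ with $Cs\le c_2/4$, then $K$ with $K^{-\omega s}\le1/2$, and then $\eps$ small. The sum is at most $1$.

\emph{Valleys.} Divide $Q$ into cubes $q$ of side $\varrho^{-5}$. At the center of $q$, let $g=\nabla v$ and choose $w\in W(g)$ with $D^2v\,w\cdot\bar w\le-1/\varrho$. Choose a real unit vector $k$ with $k\cdot w=0$. This is where three dimensions are needed.

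Let $0\le\chi_q\le1$ be a cutoff in $q$ with $|D^j\chi_q|\le C\varrho^{6j}$. It vanishes within distance $\varrho^{-6}$ of $\partial q$, and equals one beyond distance $2\varrho^{-6}$. Let $\Phi\ge0$ be smooth and $1$-periodic, with $\Phi''=-1$ on $[0,1-1/\varrho]$ and
\[
|\Phi|+|\Phi'|\le C,\qquad|\Phi''|\le C\varrho,\qquad|\Phi'''|\le C\varrho^2 .
\]
On $q$ put $b=\frac12\varrho^{-17}\chi_q\Phi(\varrho^9k\cdot x)$. Then
\[
|\nabla b|\le C\varrho^{-8},\qquad D^2b=\tfrac12\varrho\chi_q\Phi''k\otimes k+O(\varrho^{-2}),\qquad|D^3b|\le C\varrho^{12}.
\]
Since $k\cdot w=0$, we have $D^2(v+b)w\cdot\bar w\le-1/\varrho+C\varrho^{-2}$ on $q$. Also $|\nabla(v+b)-g|\le C\varrho^{-5}$. By Lemma~\ref{char}(b), at each point of $q$ there is $w'\in W(\nabla(v+b))$ with $|w'-w|\le C\varrho^{-4}$. As $|D^2(v+b)|\le C\varrho^2$, we conclude that
\[
m(\nabla(v+b),D^2(v+b))\ge1/(2\varrho).
\]
This proves (a), and (b) with $\tilde v=v+b$.

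The children are the maximal dyadic cubes with $r'\le\min(\varrho^{-11},\dist(Q',\partial Q))$. Those on which $\chi_q=1$ and $\Phi''=-1$ are crests with $A'=\varrho$. The others have total volume at most $C/\varrho$. They are valleys with $A'=\varrho^3$ and $\varrho'=\varrho^5$. The left side of \eqref{super} is at most
\[
\varrho^{11s}+C\varrho^{5/8}\big(\varrho^{-1+11s}+\varrho^{-11(1-s)}\big)\le\varrho^{1/8}.\qedhere
\]
\end{proof}

Now fix $s$ and $\eps$; from here on constants may depend on them. Let $O$ be the open ball of radius $1/3$ concentric with $Q_0=[0,1]^3$.

\begin{prop}\label{profile}
For every large $A_0$ there are a compact nowhere dense set $Z\subset Q_0$ with $|Z|\ge1-A_0^{-\omega s}$, and real functions $v$ and $A\ge A_0$ on $O\setminus Z$, such that $A(x)\to\infty$ as $x$ approaches $Z$. For $x\in O\setminus Z$ and $A=A(x)$, the following hold on the set $B_x=O\cap B_{A^{-1/100}}(x)$.

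{\rm(a)} $B_x$ misses $Z$, and $v$ is $A^2$-Lipschitz on $B_x$. For $y\in B_x$ we have $v(y)\ge A^{1/2}$ and $A^{1/2}\le A(y)\le A^2$.

{\rm(b)} There are $g,H$ such that
\[
v(y)\le v(x)+g\cdot(y-x)+\tfrac12H(y-x)\cdot(y-x),\qquad y\in B_x,
\]
and
\begin{equation}\label{jet}
A^{0.99}\le|g|\le A^2,\qquad|H|\le A^{1.01},\qquad m(g,H)\ge A^{0.99}.
\end{equation}
\end{prop}

\begin{proof}
The cube $Q_0$ is a crest with $A=A_0$ for $v_0=A_0(1+2x_1-x_1^2/4)$. Apply Lemma~\ref{step} repeatedly. A child is \emph{kept}, and refined in turn, if $\Psi\le1$; otherwise it is left alone. For large $A_0$, every kept cell satisfies
\begin{equation}\label{kept}
1/r\le A^\omega,\qquad\varrho\le A^\omega .
\end{equation}
Its children have $A\le A'\le A^{1+3\omega}$, so only finitely many of them are kept.

Let $Z_j$ be the union of the kept cells of generation $j$, and $Z=\bigcap Z_j$. By \eqref{super}, the cells that are not kept have total volume at most $\Psi(Q_0)=A_0^{-\omega s}$. This gives the bound on $|Z|$. The set $Z$ misses every dyadic plane, so it is nowhere dense. Let $v$ be $v_0$ plus the sum of all the rescaled functions $b$. The sum is locally finite off $Z$.

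In a kept cell $Q$, both $\supp b$ and the kept children lie at distance at least $A^{-7\omega}$ from $\partial Q$. Call the set of points of $Q$ at distance at least $A^{-8\omega}$ from $\partial Q$ its \emph{core}. For $x\in O\setminus Z$, let $Q$ be the last kept cell whose core contains $x$, and put $A(x)=A(Q)$. Each point of $Z$ is interior to a core of every generation. So \eqref{kept} gives $A(x)\to\infty$ at $Z$.

The set $B_x$ lies in $Q$. Since $x$ is outside the core of every kept child $Q'$, it is at distance at least $A^{-16\omega}$ from the support of the function $b$ of $Q'$ and from the kept children of $Q'$. Hence $B_x$ misses $Z$, and on $B_x$ the function $v$ is the one obtained just after refining $Q$. For $y\in B_x$, the cell defining $A(y)$ is $Q$, its parent, or one of its children. Also $v\ge Ar^2\ge A^{1/2}$ on $Q$. Summing Lemma~\ref{step}(a) over $Q$ and its ancestors gives the Lipschitz bound. This proves (a).

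The function in Lemma~\ref{step}(b), scaled back, satisfies
\[
|D^2\tilde v|\le A^{1+3\omega},\qquad|D^3\tilde v|\le A^{1+14\omega}.
\]
At $x$, both $|\nabla\tilde v|$ and $m(\nabla\tilde v,D^2\tilde v)$ are at least $A^{1-2\omega}$. Moreover $|\nabla\tilde v(x)|\le A^2$, since $\tilde v$ touches $v$ at $x$. Taylor's formula gives (b) with $g=\nabla\tilde v(x)$ and $H=D^2\tilde v(x)+A^{1-80\omega}I$.
\end{proof}

\subsection{From the profile to a solution}
We use exact solutions of Bateman type; see \cite{kp}.

\begin{lem}\label{beam}
Assume \eqref{jet} with $A$ large. There is a solution of $PU=0$ in $\{|y|\le2A^{-1/3}\}$ such that, for all multi-indices $\alpha$,
\[
|\partial^\alpha U(y)|\le C_\alpha A^{3|\alpha|}\exp\big(-g\cdot y-\tfrac12Hy\cdot y-A^{0.99}|y|^2/16\big).
\]
For $|y|\le A^{-10}$, at least two singular values of $D^2U(y)$ are at least $1$.
\end{lem}

\begin{proof}
Put $\kappa=A^{0.99}$. Choose $w\in W(g)$ with $Hw\cdot\bar w\le-\kappa$. Write the corresponding vector as $\xi=\tau\xi_0$ with $|\xi_0|=1$, so that $|g|\le\tau\le C|g|$. Let $k$ be a real unit vector with $k\cdot w=0$.

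The $\gamma_*$-orthogonal complement of $k$ is a nondegenerate plane containing the null vector $\xi_0$. It therefore contains a unique null vector $\xi_1$ with $\gamma_*\xi_0\cdot\xi_1=2\gamma_*k\cdot k$. By compactness, the basis $\xi_0,\xi_1,k$ is bounded and uniformly nondegenerate. In the variables $z=\xi_0\cdot y$, $z'=\xi_1\cdot y$, $t=k\cdot y$,
\[
P=(\gamma_*k\cdot k)(4\partial_z\partial_{z'}+\partial_t^2).
\]
Direct differentiation shows that, for any constants $a$ and $\mu$,
\[
U=(1+az')^{-1/2}\exp(-\tau S-\mu S^2),\qquad S=z+\frac{at^2}{1+az'},
\]
solves $PU=0$. We take
\[
a=A^{1.04}/\tau\le A^{0.05},\qquad\mu=\frac{H\bar w\cdot\bar w}{(\xi_0\cdot\bar w)^2}=O(A^{1.01}).
\]

The points of the plane $t=0$ have the form $y=cw+\bar c\bar w$, and there $z=\bar c\,\xi_0\cdot\bar w$. On this plane
\[
\Re(\mu z^2)-\tfrac12Hy\cdot y=-|c|^2Hw\cdot\bar w\ge\kappa|y|^2/4 .
\]
Since $A^{1.04}$ is much larger than $A^{2.02}/\kappa$, we obtain on all of $\R^3$
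\[
A^{1.04}t^2+\Re(\mu z^2)-\tfrac12Hy\cdot y\ge\kappa|y|^2/8 .
\]
Finally,
\[
\tau S+\mu S^2=\xi\cdot y+A^{1.04}t^2+\mu z^2+O(A^{1.09}|y|^3),
\]
and the error is at most $\kappa|y|^2/16$ on our ball. This proves the bound for $U$. Each derivative costs a factor at most $CA^3$.

At $y=0$, the $(z,t)$ block of the Hessian is $\operatorname{diag}(\tau^2-2\mu,\,-2A^{1.04})$. So two singular values of $D^2U(0)$ are at least $cA$. The bound on $D^3U$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Let $E_j=\{x\in O\setminus Z:2^j\le A(x)<2^{j+1}\}$, and let $X_j$ be a maximal $2^{-11j}$-separated subset of $E_j$. Fix a cutoff $\chi$ supported in $B_2$ and equal to one on $B_1$. For $x\in X=\bigcup X_j$, let $U_x$ be the solution from Lemma~\ref{beam} for the data at $x$, and put
\[
V_x(y)=e^{-v(x)}\chi\big(A(x)^{1/3}(y-x)\big)U_x(y-x).
\]
Let $\mathbf b_x$ be independent random vectors, uniform in the unit ball of $\C^3$. On $O\setminus Z$ define
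\[
u=\sum_{x\in X}\mathbf b_x\cdot\nabla V_x,\qquad F=\sum_{x\in X}\mathbf b_x\,PV_x .
\]
Then $Pu=\nabla\cdot F$.

By Proposition~\ref{profile}(a), at most $A(y)^C$ terms contribute near $y$, and each has $A(y)^{1/2}\le A(x)\le A(y)^2$. The function $PV_x$ is supported where $|y-x|\ge A(x)^{-1/3}$. Proposition~\ref{profile}(b) and Lemma~\ref{beam} now give, with $A$ and $v$ evaluated at $y$,
\begin{equation}\label{upper}
|\partial^\alpha u|\le C_\alpha A^{C_\alpha}e^{-v},\qquad|\partial^\alpha F|\le C_\alpha A^{C_\alpha}e^{-A^{1/8}}e^{-v}.
\end{equation}

Next we bound $|\nabla u|$ from below. For $y\in E_j$ there is $x\in X_j$ with $|x-y|\le A(x)^{-10}$, and then $|v(x)-v(y)|\le1$. The contribution of $x$ to $\nabla u(y)$ is $e^{-v(x)}D^2U_x(y-x)\mathbf b_x$. Condition on the other vectors. The bound on two singular values gives
\[
\mathbb P\big(|\nabla u(y)|\le te^{-v(y)}\big)\le Ct^4 .
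\]
By \eqref{upper} and the Lipschitz bound for $v$, there is a constant $C_2$ with the following property. If $0<t<1$ and $|\nabla u|>te^{-v}$ on a $t2^{-C_2j}$-net in $E_j$, then $|\nabla u|\ge te^{-v}/10$ on all of $E_j$. Such a net can be chosen with at most $Ct^{-3}2^{3C_2j}$ points. Take $t=2^{-(3C_2+1)j}$. The probability of failure on $E_j$ is then at most $C2^{-j}$. Since $E_j$ is empty for $2^{j+1}\le A_0$, these probabilities have sum less than one when $A_0$ is large. So there is a choice of the $\mathbf b_x$ for which
\[
|\nabla u|\ge A^{-C}e^{-v}\quad\text{on }O\setminus Z .
\]

Define $\mathcal K$ by \eqref{corr}. Using \eqref{upper} and $v\ge A^{1/2}$, we get
\[
|\partial^\alpha\mathcal K|+|\partial^\alpha u|\le C_\alpha A^{C_\alpha}e^{-A^{1/8}} .
\]
Since $A\to\infty$ at $Z$, both $u$ and $\mathcal K$ extend by zero to smooth functions on $O$, with all derivatives vanishing on $Z$. Thus $u$ solves \eqref{eq} in $O$ with $\gamma=\gamma_*+\mathcal K$. Its gradient is nonzero on the dense set $O\setminus Z$. As $A_0\to\infty$, both $\sup|\mathcal K|$ and $|O\setminus Z|$ tend to zero. Restricting to a smaller closed ball and rescaling completes the proof.
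\end{proof}

\end{document}
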